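\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Phase space regularity of generalized Fresnel functions]{A short proof of the phase space regularity of generalized Fresnel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzucchi, Nicola and Trapasso proved that $e^{2\pi i\mu}$ lies in the modulation space $M^{1,\infty}(\Rd)$ whenever $\mu$ is a non-degenerate homogeneous phase of degree $m\ge2$. We derive their theorem from a single pointwise bound on the Gabor transform and a change of variables. The same argument gives the sharp small-time size $t^{-d/(m-1)}$ of the associated fundamental solution in $W^{1,\infty}(\Rd)$. Consequently, their wellposedness theorem for measure potentials, proved for $m>2d$, holds for $m>d+1$.
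\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the estimate on which Mazzucchi, Nicola and Trapasso \cite{MNT} base their study of the Cauchy problem
\begin{equation}\label{eq-linear}
\begin{cases}
\frac{1}{2\pi i}\partial_t u=\mu(D)u+Vu\\
u(0,\cdot)=f
\end{cases}
\qquad\text{on }\R_+\times\Rd .
\end{equation}
The setting is the following.
\begin{itemize}
\item The symbol $\mu$ of $\mu(D)=\cF^{-1}\mu\cF$ is real and homogeneous of degree $m\ge2$, with invertible Hessian away from the origin.
\item The potential $V$ may be as rough as a Dirac mass, or any finite complex measure.
\end{itemize}
Such a potential can be multiplied by functions that are locally in $\cF L^1$. To iterate Duhamel's formula, one therefore wants this local regularity for the convolution kernel $E(t,\cdot)=\cF^{-1}e^{2\pi it\mu}$ of the free propagator $U_\mu(t)=e^{2\pi it\mu(D)}$. It is provided by the main theorem of \cite{MNT}.

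\begin{theorem}[{\cite[Theorem 1.1]{MNT}}]\label{thm-main}
Suppose that $\mu\in C^\infty(\Rd\setminus\{0\};\R)$ is positively homogeneous of degree $m\ge2$ and that $\det\nabla^2\mu$ has no zeros on the unit sphere. Put $F_\mu=e^{2\pi i\mu}$ and $E_\mu=\cF^{-1}F_\mu$. Then
\[
\sup_{y\in\Rd}\|\gamma(\cdot-y)E_\mu\|_{\cF L^1}<\infty\qquad\text{for all }\gamma\in\cS(\Rd).
\]
\end{theorem}

In the language of Section \ref{sec-gabor}, the conclusion is that $E_\mu$ lies in the Wiener amalgam space $W^{1,\infty}$, or that the \emph{generalized Fresnel function} $F_\mu$ lies in the modulation space $M^{1,\infty}$. For $\mu(x)=|x|^2$ this follows from a Gaussian computation; see \cite{BGOR,CN}. Our aim is a short proof of the general case.

The only earlier proof known to us is that of \cite{MNT} (numbering and comparisons refer to the arXiv version). It divides phase space according to whether $|\xi-\nabla\mu(x)|$ exceeds $A|x|^{m-2}$, for a large constant $A$. One region is handled by non-stationary phase, with inductive bounds for the powers of a variable-coefficient operator \cite[Proposition 3.2]{MNT}, and then by separate arguments for $m>2$ and $m=2$. The other is handled through a lower bound for $|\nabla\mu(x)-\nabla\mu(y)|$ on small cones \cite[Proposition 3.3]{MNT}.

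We replace these steps by one inequality for the Gabor transform with a bump function $g$ as window:
\begin{equation}\label{eq-key}
|V_gF_\mu(x,\xi)|\lesssim\int_{|y-x|\le2}\frac{|\det\nabla^2\mu(y)|}{(1+|\xi-\nabla\mu(y)|^2)^{d}}\,dy,
\qquad |x|\ge4,\quad \xi\in\Rd .
\end{equation}
The numerator is the Jacobian of $\nabla\mu$, so the theorem follows on integrating in $x$ and substituting $v=\nabla\mu(y)$. The only oscillatory estimate behind \eqref{eq-key} is the decay of the Fourier transform of a bump function. The only geometric fact behind the substitution is that $\nabla\mu$ has bounded multiplicity.

The method has close precedents in work on uniform stationary phase bounds for compactly supported amplitudes. Alazard, Burq and Zuily \cite{ABZ} use the gradient of the phase as a new variable, as does \cite{MNT} when $m=2$. Lee and Oh \cite[Section 2.1]{LO} combine this substitution with a decomposition into wave packets so narrow that the nonlinear part of the phase can be absorbed in the amplitude. Our proof of \eqref{eq-key} is a continuous version of their decomposition, obtained by the familiar device of averaging over translations. What we add is the observation that, with packets of width $|x|^{1-m/2}$ and decay of order $2d$, the loss due to rescaling has the size of the Jacobian for every $m\ge2$. No result of \cite{ABZ,LO,MNT} is used in the proofs.

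Keeping track of time in the same computation gives
\[
\|E(t,\cdot)\|_{W^{1,\infty}}\lesssim t^{-d/(m-1)},\qquad 0<t\le1,
\]
and this exponent is optimal (Corollary \ref{cor-disp}). For $m>2$ it improves the bound $t^{-2d/m}$ of \cite[Corollary 3.6]{MNT}. Returning to \eqref{eq-linear} and its nonlinear version, we thus recover the wellposedness result \cite[Theorem 1.2]{MNT}, with the hypothesis $m>2d$ replaced by $m>d+1$. The two conditions agree for $d=1$, and the latter is weaker for $d\ge2$.

\begin{theorem}\label{thm-pde}
Assume the hypotheses of Theorem \ref{thm-main}, and $m>d+1$. Let $V\in L^\infty([0,1];W^{\infty,1})$, and let $G(z)=\sum_{j+k\ge1}c_{jk}z^j\bar z^k$ converge absolutely for all $z\in\mathbb C$. For each $R>0$ there is $T\in(0,1]$ such that, whenever $\|f\|_{\cF L^1}\le R$, the problem
\begin{equation}\label{eq-pde}
\tfrac{1}{2\pi i}\partial_tu=\mu(D)u+V(t,x)G(u),\qquad u(0,\cdot)=f
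\end{equation}
has exactly one solution in $C^0([0,T];W^{1,\infty})$. On this ball of data the solution map is Lipschitz.

If $G(z)=z$ and $V\in L^\infty([0,\infty);W^{\infty,1})$, then each $f\in\cF L^1$ gives rise to exactly one solution in $C^0([0,\infty);W^{1,\infty})$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}
We use $\cF f(\xi)=\widehat f(\xi)=\int e^{-2\pi i\xi\cdot x}f(x)\,dx$, $\|f\|_{\cF L^1}=\|\widehat f\|_{L^1}$ and $\jp{x}=(1+|x|^2)^{1/2}$. Vector-valued $L^p$ spaces are Bochner spaces. Throughout, $\mu$ satisfies the hypotheses of Theorem \ref{thm-main}, and we fix
\[
g\in C_c^\infty(\Rd),\qquad g\ge0,\qquad \operatorname{supp}g\subset\{|z|<1\},\qquad \int g=1 .
\]
The constants implicit in $\lesssim$ and $\asymp$ depend only on $d$, $\mu$, $g$ and any displayed subscript.

\subsection{Basics of Gabor analysis}\label{sec-gabor}
For $f\in\cS'(\Rd)$ and a window $\gamma\in\cS(\Rd)\setminus\{0\}$, the Gabor transform is the continuous function
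\[
V_\gamma f(x,\xi)=\cF\big(f\,\overline{\gamma(\cdot-x)}\big)(\xi).
\]
The modulation spaces $M^{p,q}$ and the Wiener amalgam spaces $W^{p,q}$, $1\le p,q\le\infty$, are the Banach spaces of tempered distributions defined by the norms
\[
\|f\|_{M^{p,q}}=\|V_gf\|_{L^q_\xi(L^p_x)},\qquad \|f\|_{W^{p,q}}=\|V_gf\|_{L^q_x(L^p_\xi)} .
\]
For $(p,q)=(1,\infty)$ the inner integral is lower semicontinuous in the outer variable, by Fatou's lemma, so its essential supremum equals its supremum.

We collect some standard facts; see \cite{CR,Gro} for (1)--(3) and \cite{ST} for (4). Only (1) is needed for Theorem \ref{thm-main}.

\begin{proposition}\label{prop-basic}
\leavevmode
\begin{enumerate}
\item Replacing $g$ by any non-zero Schwartz window gives equivalent norms. Both $\cF$ and $\cF^{-1}$ map $M^{p,q}$ isomorphically onto $W^{p,q}$.
\item Multiplication is bounded from $M^{1,\infty}\times M^{\infty,1}$ to $M^{1,\infty}$, and from $W^{1,\infty}\times W^{p,q}$ to $W^{p,q}$.
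\item There are continuous inclusions $\cF L^1\subset W^{1,\infty}\subset L^\infty$.
\item For $\lambda\ge1$ one has $\|f(\lambda\,\cdot)\|_{M^{1,\infty}}\lesssim\lambda^{-d}\|f\|_{M^{1,\infty}}$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{thm-main}}

By homogeneity and compactness of the unit sphere,
\begin{equation}\label{eq-hom}
|\partial^\alpha\mu(y)|\lesssim_\alpha|y|^{m-|\alpha|},\qquad
|\det\nabla^2\mu(y)|\asymp|y|^{d(m-2)},\qquad y\ne0 .
\end{equation}
We begin with the pointwise bound. It is stated for $F_{t\mu}=e^{2\pi it\mu}$ in view of Section \ref{sec-disp}; the theorem needs only $t=1$.

\begin{proposition}\label{prop-gabor}
Let $t>0$, $|x|\ge4$ and $0<\rho\le1$ satisfy $t\rho^2|x|^{m-2}\le1$. Then
\[
|V_gF_{t\mu}(x,\xi)|\lesssim\rho^{-2d}\int_{|y-x|\le2}\jp{\xi-t\nabla\mu(y)}^{-2d}\,dy,\qquad\xi\in\Rd .
\]
\end{proposition}

\begin{proof}
Put $\varphi(y)=t\mu(y)-\xi\cdot y$, so that $V_gF_{t\mu}(x,\xi)=\int e^{2\pi i\varphi(y)}g(y-x)\,dy$. Replace $y$ by $y+\rho z$ and average with respect to the probability measure $g(z)\,dz$:
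\begin{equation}\label{eq-average}
V_gF_{t\mu}(x,\xi)=\int\bigg(\int e^{2\pi i\varphi(y+\rho z)}g(y+\rho z-x)g(z)\,dz\bigg)dy .
\end{equation}
Only $|z|\le1$ and $|y-x|\le2$ contribute, and in this range $|x|/4\le|y+\rho z|\le2|x|$. Write
\[
\varphi(y+\rho z)=\varphi(y)+\rho\nabla\varphi(y)\cdot z+r_y(z).
\]
For $|\alpha|\ge2$ and $|z|\le1$, \eqref{eq-hom} gives
\[
|\partial^\alpha r_y(z)|=t\rho^{|\alpha|}|(\partial^\alpha\mu)(y+\rho z)|\lesssim_\alpha t\rho^2|x|^{m-2}\le1 .
\]
Since $\nabla r_y(0)=0$, we also have $|\nabla r_y|\lesssim1$ on the unit ball. Hence
\[
a_y(z)=e^{2\pi ir_y(z)}g(y+\rho z-x)g(z)
\]
is supported in the unit ball and satisfies $|\partial^\alpha a_y|\lesssim_\alpha1$ for all $\alpha$. Therefore
\[
\jp{\eta}^{2d}|\widehat{a_y}(\eta)|\le\|(1-\Delta)^da_y\|_{L^1}\lesssim1,\qquad \eta\in\Rd .
\]
As $\rho\le1$, the inner integral in \eqref{eq-average} has modulus
\[
|\widehat{a_y}(-\rho\nabla\varphi(y))|\lesssim\jp{\rho\nabla\varphi(y)}^{-2d}\le\rho^{-2d}\jp{\nabla\varphi(y)}^{-2d}.\qedhere
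\]
\end{proof}

Next we justify the substitution $v=\nabla\mu(y)$.

\begin{proposition}\label{prop-change}
For every continuous $h\colon\Rd\to[0,\infty)$,
\[
\int_{\Rd\setminus\{0\}}h(\nabla\mu(y))\,|\det\nabla^2\mu(y)|\,dy\lesssim\int_{\Rd}h(v)\,dv .
\]
\end{proposition}

\begin{proof}
The map $\nabla\mu$ is a local diffeomorphism on $\Rd\setminus\{0\}$. By the change of variables formula, the left side equals $\int h(v)N(v)\,dv$, where $N(v)$ counts the points $y\ne0$ with $\nabla\mu(y)=v$. It suffices to bound $N$.

Euler's identity gives $(m-1)\nabla\mu(y)=\nabla^2\mu(y)y\ne0$. Thus $N(0)=0$ and $|\nabla\mu(y)|\asymp|y|^{m-1}$, so the set $\{y\neq0:|\nabla\mu(y)|=1\}$ is compact. Cover it by finitely many open sets, say $n$, on each of which $\nabla\mu$ is injective. Then $N(v)\le n$ for $|v|=1$, and by homogeneity for all $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
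For $|x|\ge4$ apply Proposition \ref{prop-gabor} with $t=1$ and $\rho=|x|^{1-m/2}$, which is at most $1$ because $m\ge2$. By \eqref{eq-hom},
\[
\rho^{-2d}=|x|^{d(m-2)}\asymp|\det\nabla^2\mu(y)|\qquad\text{for }|y-x|\le2,
\]
and we obtain \eqref{eq-key}. For $|x|<4$ use the trivial bound $|V_gF_\mu|\le1$. Tonelli's theorem and Proposition \ref{prop-change} now give, uniformly in $\xi$,
\[
\int|V_gF_\mu(x,\xi)|\,dx
\lesssim1+\int_{y\ne0}\frac{|\det\nabla^2\mu(y)|}{\jp{\xi-\nabla\mu(y)}^{2d}}\,dy
\lesssim1+\int\frac{dv}{\jp{\xi-v}^{2d}}\lesssim1 .
\]
So $F_\mu\in M^{1,\infty}$. Since $\|\gamma(\cdot-y)E_\mu\|_{\cF L^1}=\|V_{\bar\gamma}E_\mu(y,\cdot)\|_{L^1}$, the theorem follows from Proposition \ref{prop-basic}(1).
\end{proof}

\begin{remark}
Two comments on the argument are in order.
\begin{itemize}
\item It uses only that $\mu$ is of class $C^{2d}$ away from the origin. The phase need not be modified near the origin, where the trivial bound suffices.
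\item The multiplicity in Proposition \ref{prop-change} can exceed $1$. For $d=2$, an integer $m\ge2$ and $\mu(y)=\operatorname{Re}(y_1+iy_2)^m$, it equals $m-1$.
\end{itemize}
\end{remark}

\subsection{Dispersive estimates}\label{sec-disp}
A second choice of $\rho$ in Proposition \ref{prop-gabor} determines the behaviour of the fundamental solution for small times.

\begin{corollary}\label{cor-disp}
Let $\kappa(t)=\max\{t^{-d/(m-1)},t^{-d/m}\}$. For all $t>0$,
\begin{equation}\label{eq-disp}
\|E(t,\cdot)\|_{W^{1,\infty}}\lesssim\kappa(t),\qquad
\|U_\mu(t)f\|_{W^{1,\infty}}\lesssim\kappa(t)\|f\|_{W^{\infty,1}} .
\end{equation}
Moreover, $\|E(t,\cdot)\|_{W^{1,\infty}}\asymp t^{-d/(m-1)}$ for all sufficiently small $t>0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-basic}(1) and (2), it is enough to estimate $\|F_{t\mu}\|_{M^{1,\infty}}$. For $t\ge1$, apply Proposition \ref{prop-basic}(4) to $F_{t\mu}=F_\mu(t^{1/m}\,\cdot)$.

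Let $t\le1$ and $L=t^{-1/(m-1)}\ge1$. For $|x|\ge4L$ take $\rho=(|x|/L)^{1-m/2}\le1$. Then $t\rho^2|x|^{m-2}=1/L\le1$ and $\rho^{-2d}=(Lt)^d|x|^{d(m-2)}$. For $|x|<4L$ use $|V_gF_{t\mu}|\le1$. Propositions \ref{prop-gabor} and \ref{prop-change} give, as before,
\[
\int|V_gF_{t\mu}(x,\xi)|\,dx\lesssim L^d+(Lt)^d\int\jp{\xi-tv}^{-2d}\,dv\lesssim L^d .
\]
This proves \eqref{eq-disp}.

For the lower bound, let $2\le|x|\le cL$ and $|y-x|\le1$. By \eqref{eq-hom} we have $t|\mu(y)-\mu(x)|\lesssim t|x|^{m-1}\le c^{m-1}$. Fix $c>0$ so small that $t|\mu(y)-\mu(x)|\le1/6$ in this range. Then
\[
|V_gF_{t\mu}(x,0)|\ge\int\cos\big(2\pi t(\mu(y)-\mu(x))\big)\,g(y-x)\,dy\ge\tfrac12 .
\]
Integrating over $2\le|x|\le cL$ gives $\|F_{t\mu}\|_{M^{1,\infty}}\gtrsim L^d$ as soon as $cL\ge4$.
\end{proof}

\section{Proof of Theorem \ref{thm-pde}}

This is the usual contraction argument, as in \cite[Section 4]{MNT}, with Corollary \ref{cor-disp} as its input. Write $X=W^{1,\infty}$, $Y=W^{\infty,1}$ and $X_T=C^0([0,T];X)$. As in \cite{MNT}, solutions of \eqref{eq-pde} are understood in the sense of Duhamel's formula. They are the fixed points of
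\[
\Phi_f(u)=U_\mu(\cdot)f+A(VG(u)),\qquad Ah(t)=2\pi i\int_0^tU_\mu(s)h(t-s)\,ds,
\]
where the integral is taken in $\cS'(\Rd)$.

\begin{proof}[Proof of Theorem \ref{thm-pde}]
The operators $U_\mu(t)$ are isometries of $\cF L^1$, strongly continuous in $t$ by dominated convergence. Hence $U_\mu(\cdot)f\in X_T$, with norm at most $C_0\|f\|_{\cF L^1}$, where $C_0$ is the norm of the inclusion $\cF L^1\subset X$.

Since $m>d+1$, we can fix $p\in(1,\infty)$ whose conjugate exponent satisfies $p'd<m-1$. Then $\kappa\in L^{p'}(0,T)$ for every finite $T$. Let $h\in L^\infty([0,T];Y)$, extended by zero to $\R$. We take Gabor transforms under the integral sign and apply Minkowski's inequality, \eqref{eq-disp} and H\"older's inequality. For $t,t'\in[0,T]$ this gives
\begin{align*}
\|Ah(t)\|_X&\le C_T\|h\|_{L^p([0,t];Y)},\\
\|Ah(t)-Ah(t')\|_X&\le C_T\|h(t-\cdot)-h(t'-\cdot)\|_{L^p(\R;Y)},
\end{align*}
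with $C_T$ non-decreasing in $T$. Translations are continuous in $L^p(\R;Y)$, so $Ah\in X_T$.

By Proposition \ref{prop-basic}, $X$ is an algebra of bounded functions with $\|uv\|_X\le C\|u\|_X\|v\|_X$. Conjugation is an isometry of $X$ because $g$ is real. Telescoping each monomial shows that, if $\|u\|_X,\|v\|_X\le M$, then
\[
\|G(u)-G(v)\|_X\le\|u-v\|_X\sum_{j+k\ge1}(j+k)|c_{jk}|(CM)^{j+k-1},
\]
and the series converges. Multiplication is also bounded from $X\times Y$ to $Y$. Thus, for $T\le1$, the map $\Phi_f$ sends $X_T$ to itself, and for $u,v\in X_T$ of norm at most $M$,
\begin{equation}\label{eq-contr}
\|\Phi_f(u)(t)-\Phi_{\tilde f}(v)(t)\|_X\le C_0\|f-\tilde f\|_{\cF L^1}+K_M\|u-v\|_{L^p([0,t];X)},
\end{equation}
where $K_M$ is independent of $T\le1$.

Take $M=2C_0R$, and $T\le1$ with $K_MT^{1/p}\le1/2$. Since $\Phi_0(0)=0$, \eqref{eq-contr} shows that for $\|f\|_{\cF L^1}\le R$ the map $\Phi_f$ is a contraction of the closed ball of radius $M$ in $X_T$. It also shows that the fixed point depends on $f$ with Lipschitz constant at most $2C_0$. If $u,v\in X_T$ are any two solutions with the same datum, then \eqref{eq-contr}, with $M$ large enough, yields
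\[
\|u(t)-v(t)\|_X^p\le K_M^p\int_0^t\|u(s)-v(s)\|_X^p\,ds,
\]
so $u=v$ by Gr\"onwall's lemma.

Finally, let $G(z)=z$ and $V\in L^\infty([0,\infty);Y)$. Then \eqref{eq-contr} holds for every finite $T$, with a constant $K$ that depends on $T$ but not on $M$. By induction,
\[
\|\Phi_f^n(u)-\Phi_f^n(v)\|_{X_T}^p\le\frac{(K^pT)^n}{n!}\|u-v\|_{X_T}^p .
\]
Some iterate of $\Phi_f$ is therefore a contraction of $X_T$, and $\Phi_f$ has exactly one fixed point there. By uniqueness these fixed points are compatible as $T$ increases, and they define the global solution.
\end{proof}

\end{document}
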